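\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{observation}{Observation}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newenvironment{romanlist}{\begin{enumerate}[label=\textup{(\roman*)}, topsep=1.5mm, leftmargin=*, widest=iii]}{\end{enumerate}}
\newcommand{\case}[2]{\smallskip\noindent\textbf{Case #1.} #2\par\smallskip}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\olch}{\operatorname{ch}^{\mathrm{OL}}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[On-line Ohba's conjecture]{On-line Ohba's conjecture: independence number four and a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

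\begin{abstract}
The on-line version of Ohba's conjecture predicts that the on-line choice number of a graph $G$ equals $\chi(G)$ whenever $|V(G)|\le 2\chi(G)$. Kozik, Micek and Zhu proved this for independence number at most $3$. We prove it for independence number at most $4$. For arbitrary graphs the equality was known only when $|V(G)|\le \chi(G)+O(\sqrt{\chi(G)})$. We show that $|V(G)|\le\frac43\chi(G)$ suffices. Both results follow from one sufficient condition on the part sizes of a complete multipartite graph. We also show that joining an $n$-vertex graph with a clique of size $O(n)$ makes its on-line choice number equal to its chromatic number; the earlier bounds were quadratic in $n$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The \emph{choice number} $\ch(G)$ of a graph $G$ is the least $k$ such that $G$ can be properly coloured from any lists of $k$ colours assigned to its vertices. Schauz \cite{Schauz} and Zhu \cite{Zhu} studied a variant in which the lists are revealed one colour at a time, and each colour has to be used before the next one is shown.

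\begin{definition}
Let $G$ be a graph in which every vertex $v$ holds $f(v)$ tokens. In each round the Lister presents a non-empty set $U$ of uncoloured vertices, and each vertex of $U$ loses a token. The Painter then colours an independent subset of $U$. The Lister wins as soon as an uncoloured vertex has no tokens. The Painter wins when every vertex is coloured.
\end{definition}

The graph $G$ is \emph{on-line $f$-choosable} if the Painter can force a win. The least constant $f$ for which this is so is the \emph{on-line choice number} $\olch(G)$, also known as the paint number. Always $\chi(G)\le\ch(G)\le\olch(G)$, and $G$ is called \emph{on-line chromatic-choosable} if $\olch(G)=\chi(G)$.

Ohba \cite{Ohba} conjectured, and Noel, Reed and Wu \cite{NRW} proved, that $\ch(G)=\chi(G)$ whenever $|V(G)|\le2\chi(G)+1$. Kim, Kwon, Liu and Zhu \cite{KKLZ} showed that the on-line analogue fails for the complete multipartite graphs $K_{3,2,\ldots,2}$ with at least three parts. Huang, Wong and Zhu \cite{HWZ} suggested that it becomes true with one vertex fewer.

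\begin{conjecture}\label{conj}
Every graph $G$ with at most $2\chi(G)$ vertices is on-line chromatic-choosable.
\end{conjecture}

Adding edges between the classes of an optimal colouring does not change $\chi$ and does not decrease $\olch$. So it is enough to consider complete multipartite graphs. For such a graph let $k_p$ denote the number of parts of size $p$. The hypothesis of Conjecture~\ref{conj} then reads $k_1\ge\sum_{p\ge3}(p-2)k_p$.

Kozik, Micek and Zhu \cite{KMZ} approached the conjecture in two ways. Their main theorem confirms it for graphs with independence number $\alpha(G)\le3$. Chang, Chen, Guo and Huang \cite{CCGH} extended the method and proved that $k_1\ge\sum_{p\ge3}\binom{p-1}{2}k_p$ is sufficient. For $\alpha(G)\le4$ this covers the graphs with at most $\frac74\chi(G)$ vertices.

The second approach puts no restriction on $\alpha(G)$. It is shown in \cite{KMZ} that every $n$-vertex graph becomes on-line chromatic-choosable after adding $n^2$ universal vertices, and that the conjecture holds for graphs with at most $\chi+\sqrt\chi$ vertices. Carraher, Loeb, Mahoney, Puleo, Tsai and West \cite{CLMPTW} raised the latter bound to $\chi+2\sqrt{\chi-1}$. Recently Sikora \cite{Sikora} obtained the bounds $n^2/8$ and $\chi+2\sqrt{2\chi-2}-2$ by the Alon--Tarsi method, and proved that this method cannot give essentially better ones. Noel \cite{Noel} pointed out that it was unknown whether $|V(G)|\le a\chi(G)$ suffices for some constant $a>1$.

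We make progress in both directions. Our main result, Theorem~\ref{thm:main}, says that a complete multipartite graph is on-line chromatic-choosable if
\[
k_1\ \ge\ k_3+2k_4+\sum_{p\ge5}(3p-4)k_p .
\]
For $p\le4$ the coefficients are the conjectured ones, so Conjecture~\ref{conj} holds for $\alpha(G)\le4$ (Corollary~\ref{cor:four}). The other coefficients are linear in $p$, and it follows that every graph with at most $\frac43\chi(G)$ vertices is on-line chromatic-choosable (Corollary~\ref{cor:linear}). We do not settle the whole conjecture. Also, for $p\in\{5,6,7\}$ the coefficients of \cite{CCGH} are smaller than ours, so that result is not superseded.

Section~\ref{sec:join} deals with large parts. Section~\ref{sec:exchange} shows how universal vertices can be exchanged for other graphs, and Section~\ref{sec:main} uses such exchanges to handle parts of size $4$. The only result that we use without proof is a lemma from \cite{KMZ}, quoted as Lemma~\ref{lem:KMZ}.

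We write $G+H$ for the join of $G$ and $H$, and identify an independent set with the edgeless graph on it. The indicator function of a set $U$ is $\delta_U$, and $f(Y)=\sum_{v\in Y}f(v)$.

\section{The join of $G$ and a clique of linear size}\label{sec:join}

\noindent In this section we prove the following theorem.

\begin{theorem}\label{thm:join}
If $s\ge\frac{13}{5}|V(G)|-2\chi(G)$, then $G+K_s$ is on-line chromatic-choosable.
\end{theorem}

The Painter will serve the universal vertices first, except that each colour class of $G$ may overtake them once. Rounds without universal vertices are shared among the classes by means of a weight function. Weight functions are a standard tool in games of this kind (see e.g.\ \cite{DGK}). The rule for sharing the rounds was suggested by the ``poorman'' bidding games of Lazarus, Loeb, Propp, Stromquist and Ullman \cite{LLPSU}.

Fix $C=\frac{13}{10}$ and $\theta=\frac7{10}$. For real numbers $a>0$ and $g$ put
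\[
W(a,g)=\max_{0\le\lambda\le1}\,(2a\lambda-g\lambda^2)=
\begin{cases}2a-g&\text{if }g\le a,\\ a^2/g&\text{if }g\ge a.\end{cases}
\]
The maximum is attained at $\lambda(a,g)=a/\max(a,g)$. We have
\begin{equation}\label{eq:W1}
W(a,g)\ge a\lambda(a,g),\quad\text{with equality if }\lambda(a,g)<1.
\end{equation}
For $a\ge b>0$ we have $\frac{\partial}{\partial a}W(a,g)=2\lambda(a,g)\le2a\lambda(b,g)/b$, and integration gives
\begin{equation}\label{eq:W2}
W(c,g)\le W(b,g)+b\lambda(b,g)\bigl(c^2/b^2-1\bigr)\quad\text{for }c\ge b.
\end{equation}

Let $P$ be a finite, possibly empty, set and let $g$ be an integer function on $P$. We say that $(P,g)$ is \emph{$a$-safe} if $g$ is positive and $\sum_{v\in P}(a/g(v))^2\le1$. For real $T$, we say that $(P,g)$ is \emph{$(a,T)$-good} if $\sum_{v\in P}W(a,g(v))\le T+a$.

\begin{lemma}\label{lem:weights}
Let $a\ge C$ and $T\ge0$, and let $P$ be the disjoint union of $M$ and $R$. For $b\in[a-1,a]$ put $b^*=b/\bigl(1-\frac{a-b}{C}\bigr)$.
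\begin{romanlist}
\item If $(P,g)$ is $a$-safe, then there is $b\in[a-1,a]$ such that $(P,g-\delta_M)$ is $b$-safe and $(R,g)$ is $b^*$-safe.
\item If $(P,g)$ is $(a,T)$-good, then there is $b\in[a-1,a]$ such that $(P,g-\delta_M)$ is $(b,T)$-good and $(R,g)$ is $(b^*,T)$-good.
\item If $(P,g)$ is $(a,T)$-good and $(R,g+1)$ is not $a$-safe, then $(P,g+\delta_R)$ is $(a,T-1)$-good.
\item If $(P,g)$ is $(a,T)$-good, $T\ge\theta$ and $(R,g+1)$ is $a$-safe, then there is $b\in[a-1,a]$ such that $(P,g+\delta_R)$ is $(b,T-\theta)$-good and $(R,g+1)$ is $b^*$-safe.
\end{romanlist}
\end{lemma}

\begin{proof}
Write $\epsilon=(a-b)/C$, so that $0\le\epsilon<1$ and $b/b^*=1-\epsilon$. In each of (i), (ii) and (iv), if $b=a$ meets the first requirement, then it meets the second one as well. So we assume that it does not. Let $g'=g-\delta_M$ in (i) and (ii), and $g'=g+\delta_R$ in (iii) and (iv).

(i) Since $g(v)\ge a>1$, we have $0<\frac{a-1}{g(v)-1}\le\frac a{g(v)}$ for all $v\in P$. Thus $(P,g')$ is $(a-1)$-safe. Choose $b\in[a-1,a)$ so that the numbers $\lambda_v=b/g'(v)$ satisfy $\sum_{v\in P}\lambda_v^2=1$. By the AM--GM inequality, $(a/g(v))^2+2\lambda_v^3g(v)/a\ge3\lambda_v^2$. Summing over $P$ we get
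\[
a\le\sum_{v\in P}\lambda_v^3g(v)=b+\sum_{v\in M}\lambda_v^3 .
\]
Let $u=(\sum_{v\in R}\lambda_v^2)^{1/2}$. As $(1+u)^3(1-u)\le\frac{27}{16}<C^2$, it follows that
\[
C\epsilon=a-b\le(1-u^2)^{3/2}\le C(1-u).
\]
Hence $u\le1-\epsilon$, which means that $(R,g)$ is $b^*$-safe.

\smallskip
For the other three statements, given $b\in[a-1,a]$, let
\[
\lambda_v=\lambda(b,g'(v)),\qquad \Lambda=\sum_{v\in P}\lambda_v,\qquad \Phi(b)=\sum_{v\in P}W(b,g'(v))-b .
\]
Then $\Phi(b)=b(2\Lambda-1)-\sum_v g'(v)\lambda_v^2$. Since $(P,g)$ is $(a,T)$-good, the definition of $W$ as a maximum gives $T\ge a(2\Lambda-1)-\sum_v g(v)\lambda_v^2$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(b)\le T-(a-b)(2\Lambda-1)+\sum_{v\in P}\bigl(g(v)-g'(v)\bigr)\lambda_v^2 .
\end{equation}
Moreover, if $\Lambda<1$, then $\Phi(b)=b(\Lambda-1)<0$ by \eqref{eq:W1}.

(ii) For $b=a-1$, either $\Lambda<1$ and $\Phi(b)<0$, or $\Lambda\ge1$ and \eqref{eq:Phi} gives $\Phi(b)\le T-\Lambda+1$. In both cases $\Phi(a-1)\le T$. By continuity we can choose $b\in[a-1,a)$ with $\Phi(b)=T$. For this $b$ we have $\Lambda\ge1$, and \eqref{eq:Phi} shows that $\mu=\sum_{v\in M}\lambda_v$ is at least $\epsilon(2\Lambda-1)$. By \eqref{eq:W1} and \eqref{eq:W2},
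\begin{align*}
\sum_{v\in R}W(b^*,g(v))-T-b^*
&\le b-b\mu+b(\Lambda-\mu)\Bigl(\frac1{(1-\epsilon)^2}-1\Bigr)-\frac b{1-\epsilon}\\
&=\frac b{(1-\epsilon)^2}\bigl(\epsilon(2\Lambda-1)-\epsilon^2(\Lambda-1)-\mu\bigr)\le0 .
\end{align*}

(iii) Take $b=a$. If $\sum_{v\in R}\lambda_v^2<1$, then $\lambda_v=a/(g(v)+1)$ for all $v\in R$ and $(R,g+1)$ is $a$-safe. So this sum is at least $1$, and \eqref{eq:Phi} gives $\Phi(a)\le T-1$.

(iv) For $b=a-1$, either $\Phi(b)<0$, or $\Lambda\ge1$ and $\Phi(b)\le T-1$ by \eqref{eq:Phi}. Hence we can choose $b\in[a-1,a)$ with $\Phi(b)=T-\theta$. For this $b$ we have $\Lambda\ge1$, and \eqref{eq:Phi} gives
\[
\sum_{v\in R}\lambda_v^2\le\theta-C\epsilon<(1-\epsilon)^2,
\]
because $\epsilon^2-\frac7{10}\epsilon+\frac3{10}>0$. In particular $\lambda_v=b/(g(v)+1)$ for all $v\in R$, and $(R,g+1)$ is $b^*$-safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
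We may assume that $G$ is complete $t$-partite, where $t=\chi(G)\ge1$. Every vertex starts with $s+t$ tokens. During the game, $f(v)$ denotes the current number of tokens of $v$, and $x_1,\ldots,x_r$ are the uncoloured vertices of $K_s$, in a fixed order. Coloured vertices are deleted from their parts, but a part is kept even if it becomes empty. Each of the $t$ parts of $G$ is labelled \emph{fresh} or \emph{spent}. Let $d$ be the number of fresh parts, and put
\[
g(v)=f(v)-d-r,\qquad T=r+\theta d .
\]
The Painter keeps a number $a_P>0$ for each part $P$ of $G$, so that the following conditions hold.
\begin{enumerate}[label=\textup{(I\arabic*)}, topsep=1.5mm, leftmargin=*]
\item $f(x_i)\ge d+i$ for $1\le i\le r$.
\item $(P,g)$ is $(a_P,T)$-good if $P$ is fresh, and $a_P$-safe if $P$ is spent.
\item $\sum_PC/a_P\le1$.
\end{enumerate}
At the start all parts are fresh, so $g\equiv0$, and we let $a_P=T/(2|P|-1)$. Then (I1) and (I2) hold. Condition (I3) reads $C(2|V(G)|-t)\le s+\theta t$, which is the hypothesis of the theorem.

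These conditions imply that every uncoloured vertex has a token. This is clear for the $x_i$ and for the spent parts. If $v$ lies in a fresh part $P$, then $2a_P-g(v)\le W(a_P,g(v))\le T+a_P$, and so $f(v)\ge g(v)+T>0$. As every round consumes a token, the Painter wins if the conditions can be maintained.

By (I3) we have $a_P\ge C$ for every $P$. We shall use the following \emph{selection rule}. Suppose that a number $b_P\in[a_P-1,a_P]$ is given for each $P$ in a non-empty family $\mathcal J$ of parts. Select $P_0\in\mathcal J$ maximising
\[
\Delta_P=\frac1{b_P}-\frac1{b_P^*}=\frac{a_P-b_P}{Cb_P}.
\]
Replace $a_{P_0}$ by $b_{P_0}^*$, and replace $a_P$ by $b_P$ for the other $P\in\mathcal J$. Since $1/b_P-1/a_P=(C/a_P)\Delta_P$, the sum $\sum_P1/a_P$ changes by
\[
\sum_{P\in\mathcal J}\frac C{a_P}\Delta_P-\Delta_{P_0}\le0 .
\]
So the rule preserves (I3).

Let the Lister present $U$. We apply Lemma~\ref{lem:weights} to a part $P$ with $a=a_P$, $M=P\cap U$ and $R=P\setminus U$. Call a fresh part $P$ \emph{ready} if $(P\setminus U,g+1)$ is $a_P$-safe.

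\case{1}{$U$ contains no $x_i$.}
Let $\mathcal J$ consist of all the parts, with $b_P$ given by Lemma~\ref{lem:weights}(i) or (ii). The Painter applies the selection rule and colours $P_0\cap U$. The numbers $d$, $r$, $T$ and $f(x_i)$ do not change, and $g$ becomes $g-\delta_U$. Thus (I1) and (I2) are preserved.

\case{2}{$U$ contains some $x_i$, and some part is ready.}
Here $T\ge\theta$, as $d\ge1$. Let $\mathcal J$ consist of the ready parts, with $b_P$ given by Lemma~\ref{lem:weights}(iv). The Painter applies the selection rule, colours $P_0\cap U$ and labels $P_0$ as spent. Since $d$ drops by $1$, condition (I1) is preserved, $g$ becomes $g+1-\delta_U$, and $T$ becomes $T-\theta$. Condition (I2) holds for the ready parts by Lemma~\ref{lem:weights}(iv), and for the other fresh parts by Lemma~\ref{lem:weights}(iii). It holds for the parts spent earlier because $g$ has not decreased.

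\case{3}{$U$ contains some $x_i$, and no part is ready.}
The Painter colours the vertex $x_i\in U$ with the least index and keeps all the numbers $a_P$. The vertices before $x_i$ lose no token, and the indices of those after it drop by $1$, so (I1) is preserved. Again $g$ becomes $g+1-\delta_U$, while $T$ becomes $T-1$. Condition (I2) holds for the fresh parts by Lemma~\ref{lem:weights}(iii), and for the spent parts as in Case~2.
\end{proof}

\section{Exchanging universal vertices}\label{sec:exchange}

\noindent On-line $f$-choosability is preserved by taking subgraphs and by increasing $f$. In particular, the Painter may be assumed to colour at least one vertex in every round. This gives the usual recursive description (see \cite{Schauz}), in which we allow the graph with no vertices.

\begin{observation}
A graph $G$ is on-line $f$-choosable exactly when $f$ is positive and every non-empty $U\subseteq V(G)$ contains a non-empty independent set $I$ for which $G-I$ is on-line $(f-\delta_U)$-choosable.
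\end{observation}

We shall use auxiliary universal vertices to record how a winning strategy can be interrupted. Interrupting a given strategy in order to colour a join is an idea that already appears in \cite{CLMPTW}.

\begin{definition}
A pair $(H,f)$ \emph{admits} a sequence $(z_1,\ldots,z_r)$ of integers, where $r\ge0$, if the Painter wins on $H+K_r$ when each $v\in V(H)$ has $f(v)$ tokens and the vertices of $K_r$ have $z_1,\ldots,z_r$ tokens.
\end{definition}

The terms of an admitted sequence are positive. The sequence remains admitted if some of its terms are deleted or increased.

\begin{lemma}\label{lem:step}
Suppose that $(H,f)$ admits a non-decreasing sequence $(z_1,\ldots,z_r)$. Let $U\subseteq V(H)$ and $f'=f-\delta_U$.
\begin{romanlist}
\item $(H,f)$ admits $(z_1,\ldots,z_r,|V(H)|+r+1)$.
\item $(H,f+1)$ admits $(1,z_1+1,\ldots,z_r+1)$.
\item If $U\ne\emptyset$, then $(H-I,f')$ admits $(z_1,\ldots,z_r)$ for some non-empty independent set $I\subseteq U$.
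\item For each $1\le i\le r$ at least one of the following holds, and \textup{(a)} holds if $z_i=1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(H,f')$ admits $(z_1,\ldots,z_{i-1},z_{i+1}-1,\ldots,z_r-1)$.
\item $(H-I,f')$ admits $(z_1,\ldots,z_{i-1},z_i-1,\ldots,z_r-1)$ for some non-empty independent set $I\subseteq U$.
\end{enumerate}
\end{romanlist}
\end{lemma}

\begin{proof}
For (i), colour the new vertex only when it is presented alone, and follow the old strategy otherwise. The new vertex is passed over at most $|V(H)|+r$ times. For (ii), colour the new vertex as soon as it is presented, and follow the old strategy in all other rounds. Statement (iii) is immediate from the Observation.

For (iv), present $U$ together with the vertices of $K_r$ numbered $i,\ldots,r$, and take a winning reply. If it is a subset of $U$, then (b) holds; this is impossible when $z_i=1$. Otherwise it is a single vertex of $K_r$, with number at least $i$. The sequence that remains is then termwise at most the one in (a).
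\end{proof}

The next two lemmas exchange an admitted sequence for a graph. They can also be applied to a subsequence, by regarding the other universal vertices as vertices of $H$. The enlarged graph then admits the terms that were not exchanged.

\begin{lemma}\label{lem:graph}
Let $F$ be an on-line $h$-choosable graph with $r$ vertices, and let $d\ge0$. If $(H,f)$ admits $(d+1,\ldots,d+r)$, then the Painter wins on $H+F$ with tokens $f$ on $H$ and $h+d$ on $F$.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|+r$. Let $U$ be presented. If $U$ misses $F$, use Lemma~\ref{lem:step}(iii). Otherwise apply Lemma~\ref{lem:step}(iv) to $U\cap V(H)$ with $i=1$. If (a) holds, play a winning reply in $F$. At most $r-1$ vertices of $F$ remain, and $(H,f-\delta_U)$ admits $(d+1,\ldots,d+r-1)$. If (b) holds, colour $I$. Then $(H-I,f-\delta_U)$ admits $(d,\ldots,d+r-1)$, so $d\ge1$, and each $v\in V(F)$ keeps at least $h(v)+d-1$ tokens. In every case the induction hypothesis applies.
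\end{proof}

For a non-decreasing integer sequence $y=(y_1,\ldots,y_r)$, we say that $(R,f)$ \emph{dominates} $y$ if $|R|\le r$ and $f(Y)\ge y_1+\cdots+y_{|Y|}$ for every $Y\subseteq R$.

\begin{lemma}\label{lem:set}
Let $R$ be an independent set and let $f$ be an integer function on $V(H)\cup R$. Suppose that $(R,f)$ dominates $y=(y_1,\ldots,y_r)$ and $(H,f)$ admits $(y_1,y_2+1,\ldots,y_r+r-1)$. Then $H+R$ is on-line $f$-choosable.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|+|R|$. The function $f$ is positive, as $y_1\ge1$. Let $U$ be presented and let $f'=f-\delta_U$. If $U$ misses $R$, use Lemma~\ref{lem:step}(iii). So assume that $U\cap R\ne\emptyset$.

Let $y^{(i)}=(y_1,\ldots,y_{i-1},y_i-1,\ldots,y_r-1)$. Choose the largest $i\le r$ such that $y^{(i)}$ is non-decreasing and dominated by $(R,f')$. Such an index exists, since $i=1$ qualifies. Apply Lemma~\ref{lem:step}(iv) to $U\cap V(H)$ and $i$. If (b) holds, colour $I$ and apply the induction hypothesis with $y^{(i)}$.

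If (a) holds, colour $U\cap R$. The sequence now admitted is the one that corresponds to $y$ with the term $y_i$ deleted. It remains to show that $(R\setminus U,f)$ dominates this shorter sequence. Let $m$ be the last index with $y_m=y_i$, and write $S(j)=y_1+\cdots+y_j$. Let $Z\subseteq R\setminus U$. There is nothing to prove if $|Z|<m$. If $|Z|\ge m$, we need
\begin{equation}\label{eq:Z}
f(Z)\ge S(|Z|+1)-y_m .
\end{equation}

In this case $m<r$ and $y_m<y_{m+1}$. By the choice of $i$, the pair $(R,f')$ does not dominate $y^{(m+1)}$. So some $Y\subseteq R$ satisfies
\[
f(Y)-|Y\cap U|<S(|Y|)-\max(0,|Y|-m).
\]
Put $\sigma=f(Y)-S(|Y|)\ge0$, $p=|Y\cap Z|$ and $u=|Y\setminus Z|$. The last inequality gives
\[
\sigma+1\le|Y\cap U|\le u,\qquad \sigma+1\le m-|Y\setminus U|\le m-p .
\]
Now
\[
f(Z)=f(Y\cup Z)+f(Y\cap Z)-f(Y)\ge S(|Z|)+\sum_{j=1}^u\bigl(y_{|Z|+j}-y_{p+j}\bigr)-\sigma .
\]
All the summands are non-negative, and the first is at least $y_{|Z|+1}-y_m$. For $2\le j\le\sigma+1$ we have $p+j\le m<|Z|+j$, so each of these $\sigma$ summands is at least $1$. This proves \eqref{eq:Z}.
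\end{proof}

\section{Parts of size four and the main result}\label{sec:main}

\noindent As in \cite{KKLZ,KMZ,CCGH}, we prove by induction that certain lower bounds on sums of tokens guarantee a win. There are two new features. Once a part of size $4$ has received a colour, what is left of it is moved by Lemma~\ref{lem:set} into a graph $H$ whose structure we ignore. Also, one of the conditions is not linear in $f$.

\begin{lemma}\label{lem:four}
Let $G=H+Q_1+\cdots+Q_q$, where $H$ is any graph and each $Q_i$ is an independent set of size $4$. Let $n=|V(G)|$, let $f$ be an integer function on $V(G)$, and let $\kappa$ be an integer. Suppose that
\begin{equation}\tag{0}\label{c0}
(H,f)\text{ admits }(1,\ldots,q,\ \kappa+1,\ldots,\kappa+q),
\end{equation}
and that every $Q\in\{Q_1,\ldots,Q_q\}$ satisfies
\begin{align}
&f(v)\ge q&&\text{for all }v\in Q,\tag{1}\label{c1}\\
&f(Y)\ge\kappa+2q-1&&\text{for all }Y\subseteq Q\text{ with }|Y|=2,\tag{2}\label{c2}\\
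&f(Y)\ge n+\kappa-2&&\text{for all }Y\subseteq Q\text{ with }|Y|=3,\tag{3}\label{c3}\\
&\sum_{v\in Q}\min\bigl(f(v),\,2f(v)-\kappa\bigr)\ge2n-4.\tag{4}\label{c4}
\end{align}
Then $G$ is on-line $f$-choosable.
\end{lemma}

\begin{proof}
We use induction on $n$. For $q=0$ the conclusion is \eqref{c0}, so let $q\ge1$. By \eqref{c0} and \eqref{c1}, $f$ is positive. A clique on $2q$ vertices needs $2q$ colours, so \eqref{c0} implies $\kappa\ge q$. We may also assume that $\kappa\le n-3q$. Indeed, if $\kappa$ is lowered to $n-3q=|V(H)|+q$, then \eqref{c0} still holds by Lemma~\ref{lem:step}(i), and \eqref{c1}--\eqref{c4} only become weaker. Put
\[
e=n-2q-1=|V(H)|+2q-1,\qquad\text{so that}\qquad q\le\kappa+q-1\le e .
\]
Conditions \eqref{c1}--\eqref{c3} say that every proper subset of every $Q_i$ dominates $(q,\kappa+q-1,e)$.

In this proof a \emph{part} is one of the sets $Q_i$. A subset of a part, of size $1$, $2$ or $3$, is \emph{tight} if it gives equality in \eqref{c1}, \eqref{c2} or \eqref{c3}, respectively. We need two facts about tight subsets of a part $Q$.
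\begin{enumerate}[label=\textup{(T\arabic*)}, topsep=1.5mm, leftmargin=*]
\item If $Y\subseteq Q$ is a tight pair, then $f(v)\ge e$ for each $v\in Q\setminus Y$. This follows from \eqref{c3}.
\item If $Y\subseteq Q$ is a tight triple, then the vertex $v\in Q\setminus Y$ has $f(v)\ge\kappa$. This holds because \eqref{c4} implies $f(Q)\ge n+2\kappa-2$.
\end{enumerate}

Let the Lister present $U$, and let $f'=f-\delta_U$. We shall colour a non-empty independent subset of $U$ and verify the hypotheses of the lemma for the remaining graph, with the function $f'$ and parameters $n',q',\kappa'$. There are two kinds of moves. If we colour $I\subseteq V(H)$, then $H$ is replaced by $H-I$ and $q'=q$. To \emph{serve} a part $Q$ means to colour $U\cap Q$; then $H$ is replaced by $H+(Q\setminus U)$ and $q'=q-1$.

If we serve $Q$ and keep $\kappa'=\kappa$, the right-hand sides of \eqref{c1}--\eqref{c4} drop by $1$, $2$, $j$ and $2j$, where $j=|U\cap Q|$. This gives the following.
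\begin{enumerate}[label=\textup{(A)}, topsep=1.5mm, leftmargin=*]
\item If $Q$ is served and $\kappa'=\kappa$, then \eqref{c1}--\eqref{c4} are preserved for every other part $Q'$ with $|U\cap Q'|\le|U\cap Q|$.
\end{enumerate}
Finally, apply Lemma~\ref{lem:step}(iv) to \eqref{c0} with $i=1$, and then Lemma~\ref{lem:step}(i) twice. We obtain that
\begin{equation}\label{eq:seize}
(H,f')\text{ admits }(1,\ldots,q-1,\ \kappa,\ldots,\kappa+q-1,\ e+1,\ e+2).
\end{equation}
Each case below is considered only if none of the earlier ones applies.

\case{1}{$U\cap V(H)=\emptyset$.}
Serve a part $Q$ with $|U\cap Q|$ largest, and put $\kappa'=\kappa$. By Lemma~\ref{lem:step}(i), the term $e+2$ can be appended to the sequence in \eqref{c0}. By Lemma~\ref{lem:set}, the terms $q$, $\kappa+q$, $e+2$ can be exchanged for $Q\setminus U$. The remaining terms give \eqref{c0}, and (A) gives \eqref{c1}--\eqref{c4}.

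\case{2}{For some part $Q$, either $Q\subseteq U$, or $Q\setminus U=\{v\}$ with $f(v)\ge\kappa$.}
Serve such a part, choosing one contained in $U$ if possible, and put $\kappa'=\kappa$. Exchanging the term $\kappa$ of \eqref{eq:seize} for $Q\setminus U$ gives \eqref{c0}. Again (A) gives \eqref{c1}--\eqref{c4}.

\smallskip
From now on we have the following.
\begin{enumerate}[label=\textup{(B)}, topsep=1.5mm, leftmargin=*]
\item If $\kappa'=\kappa-1$ and $n'\le n-1$, then \eqref{c3} and \eqref{c4} are preserved for every remaining part.
\end{enumerate}
Indeed, both right-hand sides drop by at least $2$. This is enough for \eqref{c3}, since by (T2) no tight triple lies in $U$. In \eqref{c4}, the summand of a vertex in $U$ drops by exactly $1$. The summand of a vertex $v\notin U$ grows by $1$ if $f(v)<\kappa$, and is unchanged otherwise. As Case~2 does not apply, the sum drops by at most $2$.

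\case{3}{Some part $Q$ has a tight subset $Y\subseteq U$.}
Here $|Y|\le2$. We claim that $Q\setminus Y$, and hence $Q\setminus U$, dominates $(\kappa+q-1,e,e)$. For $|Y|=2$ this follows from (T1). Let $Y=\{v\}$, so that $f(v)=q$. The required bounds for single vertices and for pairs follow from \eqref{c2} and \eqref{c3}. For the whole set, \eqref{c4} gives
\[
f(Q\setminus Y)\ge2n-4-(2q-\kappa)=(\kappa+q-1)+2e+(q-1).
\]
This proves the claim.

Serve $Q$ and put $\kappa'=\kappa-1$. Exchanging the terms $\kappa+q-1$, $e+1$, $e+2$ of \eqref{eq:seize} for $Q\setminus U$ gives \eqref{c0}. Conditions \eqref{c1} and \eqref{c2} are preserved, as their right-hand sides drop by $1$ and $3$. Conditions \eqref{c3} and \eqref{c4} are preserved by (B).

\smallskip
From now on no tight set lies in $U$. Call a part $Q$ \emph{eager} if it meets $U$ and $Q\setminus U$ dominates $(q,e,e)$. We need one more fact.
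\begin{enumerate}[label=\textup{(C)}, topsep=1.5mm, leftmargin=*]
\item If $\kappa'=\kappa$, $q'\le q$ and $n'\le n-1$, then \eqref{c1}--\eqref{c4} are preserved for every part $Q$ that is not eager.
\end{enumerate}
This is clear if $Q$ misses $U$. By \eqref{c1}, a part with at least three vertices in $U$ is eager. So two possibilities remain.

Suppose that $U\cap Q=\{u\}$. The left-hand sides of \eqref{c3} and \eqref{c4} drop by at most $1$ and $2$, so these conditions are preserved. So is \eqref{c1}, as $\{u\}$ is not tight. If a pair containing $u$ were tight, then $Q$ would be eager by \eqref{c1} and (T1). Hence \eqref{c2} is preserved too.

Suppose that $U\cap Q=\{u_1,u_2\}$, and let $R=Q\setminus U$. As $Q$ is not eager, $f(R)\le q+e-1=n-q-2$. By \eqref{c3} we get $f(u_i)\ge\kappa+q$, and so
\[
f'(u_i)\ge\kappa+q-1\ge\kappa\ge q\qquad(i=1,2).
\]
This shows that \eqref{c1} and \eqref{c2} are preserved. It also shows that the summands of $u_1$ and $u_2$ in \eqref{c4} drop by exactly $1$ each, so \eqref{c4} is preserved. For \eqref{c3} we only have to consider $Y=\{u_1,u_2,v\}$ with $v\in R$. In \eqref{c4}, bound the summand of $v$ by $2f(v)-\kappa$ and the summand of every other vertex $w$ by $f(w)$. This yields $f(Y)+f(R)-\kappa\ge2n-4$. Hence
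\[
f'(Y)=f(Y)-2\ge n+\kappa+q-4\ge(n-1)+\kappa-2,
\]
which completes the proof of (C).

\case{4}{No part is eager.}
Since Case~1 does not apply, $U$ meets $H$. Colour the set $I$ given by Lemma~\ref{lem:step}(iii) for $U\cap V(H)$, and put $\kappa'=\kappa$. Then \eqref{c0} is preserved, and (C) gives \eqref{c1}--\eqref{c4}.

\case{5}{Some part is eager.}
Apply Lemma~\ref{lem:step}(iv) to \eqref{c0} and $U\cap V(H)$, with $i=q+1$.

If (a) holds, then by Lemma~\ref{lem:step}(i)
\[
(H,f')\text{ admits }(1,\ldots,q,\ \kappa+1,\ldots,\kappa+q-1,\ e+1,\ e+2).
\]
Serve an eager part $Q$ with $|U\cap Q|$ largest, and put $\kappa'=\kappa$. Exchanging the terms $q$, $e+1$, $e+2$ for $Q\setminus U$ gives \eqref{c0}. Conditions \eqref{c1}--\eqref{c4} are preserved for the other eager parts by (A), and for the rest by (C).

If (b) holds, colour $I$ and put $\kappa'=\kappa-1$. Then (b) is precisely the new condition \eqref{c0}. Since no tight set lies in $U$, condition \eqref{c1} is preserved, and so is \eqref{c2}, whose right-hand side drops by $1$. Conditions \eqref{c3} and \eqref{c4} are preserved by (B).

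\smallskip
In every case the remaining graph is on-line $f'$-choosable by the induction hypothesis.
\end{proof}

For parts of sizes $2$ and $3$ we use the following special case of \cite[Lemma~5]{KMZ}. In the notation of that paper, $\mathcal S=\emptyset$, $k_1=r$, and $f$ is constant on the parts of sizes $2$ and $3$.

\begin{lemma}[Kozik, Micek and Zhu]\label{lem:KMZ}
Let $F$ be a complete multipartite graph with $d$ parts, each of size $2$ or $3$. Let $r\ge0$ and $N=|V(F)|+r$. If an integer $\ell$ satisfies $\ell\ge d$, $2\ell\ge N$ and $3\ell\ge N-1+d+r$, then $(F,\ell)$ admits $(d+1,\ldots,d+r)$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $G$ be a complete multipartite graph with $k_p$ parts of size $p$, for each $p\ge1$. If
\[
k_1\ge k_3+2k_4+\sum_{p\ge5}(3p-4)k_p,
\]
then $\olch(G)=\chi(G)$.
\end{theorem}

\begin{proof}
Let $n=|V(G)|$, $k=\chi(G)$, $q=k_4$, $d=k_2+k_3$ and $x=\sum_{p\ge5}(p-1)k_p$. Since $n-2k=\sum_{p\ge1}(p-2)k_p$, the hypothesis is equivalent to
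\begin{equation}\label{eq:hyp}
n+2x\le2k .
\end{equation}
Let $F$ be the subgraph formed by the parts of sizes $2$ and $3$. Let $G_0$ be formed by the parts of size $1$ and those of size at least $5$, and put $H=F+G_0$. The graph $G_0$ has $k-q-d$ parts and $n_0=k-q-d+x$ vertices. Put $\kappa=k+x$. Then
\[
\kappa=d+n_0+q\le|V(H)|+q=n-3q .
\]

For $p\ge5$ we have $3p-4\ge\frac{13}5p-2$. Hence $G_0$ is on-line $(k-q-d)$-choosable by Theorem~\ref{thm:join}, or trivially if it has no part of size at least $5$.

Apply Lemma~\ref{lem:KMZ} with $\ell=k-q$ and $r=n_0+q$. Here $N=n-3q$ and $d+r=\kappa$. Clearly $\ell\ge d$, and the other two assumptions read $n\le2k+q$ and $n+x\le2k+1$. Both follow from \eqref{eq:hyp}. So $(F,k-q)$ admits $(d+1,\ldots,\kappa)$. By Lemma~\ref{lem:graph} the first $n_0$ terms can be exchanged for $G_0$, and thus $(H,k-q)$ admits $(\kappa-q+1,\ldots,\kappa)$. Applying Lemma~\ref{lem:step}(ii) $q$ times, we find that
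\[
(H,k)\text{ admits }(1,\ldots,q,\ \kappa+1,\ldots,\kappa+q).
\]

This is condition \eqref{c0} of Lemma~\ref{lem:four} for $f\equiv k$. Condition \eqref{c1} is obvious, and \eqref{c2} holds because $2k\ge n\ge\kappa+3q$. Conditions \eqref{c3} and \eqref{c4} read $n+x\le2k+2$ and $4(k-x)\ge2n-4$, and both follow from \eqref{eq:hyp}. Therefore $G$ is on-line $k$-choosable.
\end{proof}

\begin{corollary}\label{cor:four}
If $\alpha(G)\le4$ and $|V(G)|\le2\chi(G)$, then $\olch(G)=\chi(G)$.
\end{corollary}

\begin{proof}
We may assume that $G$ is complete multipartite with parts of size at most $4$. Then $|V(G)|\le2\chi(G)$ means that $k_1\ge k_3+2k_4$, and Theorem~\ref{thm:main} applies.
\end{proof}

By the examples of \cite{KKLZ}, the bound $2\chi(G)$ in Corollary~\ref{cor:four} is best possible.

\begin{corollary}\label{cor:linear}
If $|V(G)|\le\frac43\chi(G)$, then $\olch(G)=\chi(G)$.
\end{corollary}

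\begin{proof}
We may assume that $G$ is complete multipartite. Then $3|V(G)|\le4\chi(G)$ means that $k_1\ge\sum_{p\ge2}(3p-4)k_p$, which implies the hypothesis of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
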